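\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathfrak D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cmdeg}{\deg_{\mathrm{CM}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\norm}{N}
\DeclareMathOperator{\tr}{Tr}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
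\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigThm}{Theorem}
\newtheorem{BigCor}[BigThm]{Corollary}
\renewcommand{\theBigThm}{\Alph{BigThm}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Singular Moduli and the Higher Derivatives\\ of Hecke's Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Howard and Yang proved that the central derivative of Hecke's weight one Hilbert Eisenstein series counts homomorphisms between pairs of CM elliptic curves. We extend their theorem to derivatives of every order. The $r$-th derivative counts algebraic cycle classes attached to $r$-tuples of such pairs. The multiplicity of a class at a prime $p$ is the Samuel multiplicity of its deformation locus, taken in an $r$-dimensional regular local ring over which the $r$ pairs move independently. The result is a number field counterpart of the rank one case of the higher Siegel--Weil formula of Feng, Yun and Zhang.
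\end{abstract}

\section{Introduction}

Fix imaginary quadratic fields $K_1$ and $K_2$ with coprime discriminants, and let $F$ be the real quadratic subfield of $K=K_1\otimes_\Q K_2$. Then $\co_K=\co_{K_1}\otimes\co_{K_2}$, and no finite prime ramifies in $K/F$. Write $D$, $\D$ and $\sigma_1,\sigma_2$ for the discriminant, the different and the real embeddings of $F$, and $\chi$ for the quadratic character of $K/F$. Put
\[
\Gamma=\mathrm{Pic}(\co_{K_1})\times\mathrm{Pic}(\co_{K_2}),\qquad
\bw_a=|\co_{K_a}^\times|,\qquad \mu=\frac{|\Gamma|}{\bw_1\bw_2}.
\]

Let $\tau=(\tau_1,\tau_2)$ be a pair of points of the upper half plane, with imaginary parts $v=(v_1,v_2)$. Hecke's Eisenstein series is the continuation of
\[
E^*(\tau,s)=-D^{\frac{s+1}2}\Gamma_\R(s+2)^2\sum_{[\mathfrak c]}\chi(\mathfrak c)\norm(\mathfrak c)^{1+s}
\sum_{0\ne(m,n)\in\mathfrak c^2/\co_F^\times}
\frac{(v_1v_2)^{s/2}}{\norm(m\tau+n)|\norm(m\tau+n)|^s},
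\]
where $[\mathfrak c]$ runs over the ideal classes of $F$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. The sign is chosen so that the first derivative has the coefficients stated in \cite[Theorem B]{HY}. For $\alpha\in F^\times$, the $\alpha$-th term of the Fourier expansion is
\begin{equation}\label{fourier}
E^*_\alpha(\tau,s)=a_\alpha(s)\,\omega_\alpha(v,s)\,q^\alpha,\qquad
a_\alpha(s)=4\sum_{\fa\fb=\alpha\D}\chi(\fa)\norm(\fb/\fa)^{s/2}.
\end{equation}
Here $\fa$ and $\fb$ are integral ideals, $q^\alpha=e^{2\pi i(\sigma_1(\alpha)\tau_1+\sigma_2(\alpha)\tau_2)}$, and $\omega_\alpha$ is an archimedean Whittaker function, equal to $1$ at $s=0$ when $\alpha$ is totally positive. Each $E_\alpha^*$ is odd in $s$, so only derivatives of odd order are of interest.

Gross and Zagier \cite{GZ} used the first derivative to factor differences of singular moduli, and Howard and Yang \cite{HY} found the meaning of its individual coefficients. Let $\X$ be the moduli stack of \emph{CM pairs}: pairs of elliptic curves $(E_1,E_2)$ with an action of $\co_{K_a}$ on $E_a$. The degree form on $\Hom(E_1,E_2)$ is the trace of an $F$-quadratic form $\cmdeg$. Let $\X_\alpha$ be the stack of CM pairs equipped with a homomorphism $j$ satisfying $\cmdeg(j)=\alpha$. The main theorem of \cite{HY} computes its Arakelov degree:
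\begin{equation}\label{HYthm}
4\deg(\X_\alpha)=a'_\alpha(0)\qquad\text{for totally positive }\alpha.
\end{equation}
Let $\Diff(\alpha)$ be the set of primes of $F$ that are inert in $K$ and occur in $\alpha\D$ to an odd power. Unless this set has exactly one element, both sides of (\ref{HYthm}) are zero.

The formulas of \cite{GZ,HY} have been extended to other discriminants \cite{LV}, to Shimura curves \cite{Ph}, and to CM cycles on unitary and orthogonal Shimura varieties \cite{Ho,AGHM}. The analytic side of these extensions, when there is one, is again a first derivative. Over function fields much more is known. Following Yun and Zhang \cite{YZ}, Howard and Shnidman \cite{HS} expressed $r$-th derivatives of $L$-functions as intersections of cycles attached to two distinct quadratic extensions. Feng, Yun and Zhang \cite{FYZ} expressed $r$-th derivatives of Fourier coefficients of Eisenstein series as degrees of special cycles. These cycles live on moduli of shtukas, over the $r$-th power of the base curve. For $\Spec(\Z)$ there is no such power, and we know of no analogue of (\ref{HYthm}) for $r>1$ over a number field. We prove one here. The point is that a zero-cycle requires only points and multiplicities, and both can be defined without an ambient space.

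Let $\bx=(x_1,\dots,x_r)$, where $x_i$ is a CM pair over $\F_{p_i}^\alg$, and suppose first that all $p_i$ equal $p$. In Section \ref{ss:special} we define a Hermitian $\co_K$-module $L(\bx)$ of classes of codimension $r$ cycles on the product of the $2r$ elliptic curves. When $r=1$ it is $\Hom(E_1,E_2)$. The universal deformation of each $x_i$ has a Breuil--Kisin module over $W(\F_p^\alg)[[u_i]]$. The exterior tensor product of these modules is a shtuka with $r$ independent legs, of the kind introduced by Scholze \cite{SW}. It allows us to ask how far a class $j\in L(\bx)$ deforms over the union of the rings
\[
S_n=\F_p^\alg[[t_1^{1/p^n},\dots,t_r^{1/p^n}]].
\]
The precise meaning is given in Definition \ref{def:locus}.

\begin{BigThm}\label{thmA}
Let $j\in L(\bx)$ have nonzero norm. The deformation locus of $j$ is cut out by a regular sequence $g_1,\dots,g_r$ in some $S_n$. The multiplicity
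\[
m(\bx,j)=p^{-nr}\length\big(S_n/(g_1,\dots,g_r)\big)
\]
is a positive integer, independent of all choices. If $r=1$, it is the length of the strictly Henselian local ring of $\X_{\cmdeg(j)}$ at $(\bx,j)$.
\end{BigThm}

Theorem \ref{thm:mult} gives a closed formula for $m(\bx,j)$. If the $p_i$ are not all equal, we group the $x_i$ by characteristic, tensor the resulting modules, and multiply the multiplicities. For odd $r$ put $\cmdeg(j)=D^{(r-1)/2}\langle j,j\rangle$. Let $\X_\alpha^r$ be the set of pairs $(\bx,j)$ with $j\in L(\bx)$ and $\cmdeg(j)=\alpha$, where each $x_i$ runs over the isomorphism classes of CM pairs over all the fields $\F_p^\alg$. Define
\begin{equation}\label{degree}
\deg(\X^r_\alpha)=\frac1{(\bw_1\bw_2)^r}\sum_{(\bx,j)\in\X_\alpha^r}m(\bx,j)\,\log(p_1)\cdots\log(p_r).
\end{equation}
The denominator is the order of the automorphism group of $\bx$, so $\deg(\X^1_\alpha)=\deg(\X_\alpha)$.

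\begin{BigThm}\label{thmB}
For every odd $r$ and every totally positive $\alpha\in F$, the set $\X^r_\alpha$ is finite and
\[
\deg(\X_\alpha^r)=\frac{\mu^{r-1}}2\sum_{\fa\fb=\alpha\D}\chi(\fa)\big(\log\norm(\fb/\fa)\big)^r .
\]
\end{BigThm}

To account for the factor $\omega_\alpha$, and for the remaining $\alpha$, we also allow some $x_i$ to be CM pairs over $\C$. Each of these lies over one real place of $F$. Put $\beta_0=1$ and
\begin{equation}\label{beta}
\beta_n(y)=\int_y^\infty e^{(-1)^nt}\beta_{n-1}(t)\,\frac{dt}t ,
\end{equation}
so that $\beta_1$ is the exponential integral in Kudla's Green function \cite{Ku}. Define $\widehat{\deg}(\X_\alpha^r,v)$ by the sum (\ref{degree}) over these more general pairs, with two conventions. For a complex $x_i$ we replace $\log(p_i)$ by $1/2$. If $n_l$ of the $x_i$ lie over $\sigma_l$, we multiply the term by $\prod_{l=1}^2n_l!\,\beta_{n_l}(4\pi|\sigma_l(\alpha)|v_l)$.

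\begin{BigThm}\label{thmC}
Let $r$ be any odd positive integer.
\begin{enumerate}
\item For every totally positive $\alpha\in F$,
\[
4\deg(\X_\alpha^r)=(2\mu)^{r-1}\,a_\alpha^{(r)}(0).
\]
\item For every $\alpha\in F^\times$,
\[
4\,\widehat{\deg}(\X_\alpha^r,v)\cdot q^\alpha=(2\mu)^{r-1}\frac{d^r}{ds^r}E_\alpha^*(\tau,s)\Big|_{s=0}.
\]
\end{enumerate}
\end{BigThm}

The case $r=1$ of the first claim is (\ref{HYthm}). The coefficients for which (\ref{HYthm}) reads $0=0$ are described by the next result, in which $\rho(\fb)$ is the number of ideals of $\co_K$ of relative norm $\fb$.

\begin{BigCor}\label{corD}
Let $\alpha\in\D^{-1}$ be totally positive and let $r$ be odd. Then $\X_\alpha^r$ is nonempty if and only if $r\ge|\Diff(\alpha)|$, which is the order of vanishing of $a_\alpha(s)$ at $s=0$. If $\Diff(\alpha)=\{\fp_1,\dots,\fp_r\}$ has exactly $r$ elements, then
\[
\deg(\X_\alpha^r)=\frac{r!\,\mu^{r-1}}2\,\rho(\alpha\D\fp_1^{-1}\cdots\fp_r^{-1})\prod_{i=1}^r\ord_{\fp_i}(\alpha\D\fp_i)\log\norm(\fp_i).
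\]
\end{BigCor}

For example, take $K_1=\Q(\sqrt{-3})$, $K_2=\Q(\sqrt{-1})$ and $\alpha=(5+\sqrt3)/2$. Then $\X_\alpha$ is empty, while $\deg(\X^3_\alpha)=\frac1{24}\log(2)\log(3)\log(11)$.

The definition of $L(\bx)$ by a chain of lattices, and the passage from a count of points to a trace, are modelled on \cite{YZ,FYZ}. The use of Breuil--Kisin modules for a single leg follows \cite{AGHM}. The main work is Theorem \ref{thmA}. Over a function field the equations of the cycle are remainders in divisions of polynomials. In a ring of Witt vectors there is only an approximate division algorithm, for which see \cite{Ke}. We run a version of it around the whole Frobenius cycle of the shtuka, and show that after finitely many rounds it produces exactly $r$ equations.

We should say what is not done here. We construct no global space containing $\X_\alpha^r$. The rule of multiplying the contributions of different characteristics is a definition, as is the use of $\beta_n$ for $n\ge2$; the latter enters only in the second claim of Theorem \ref{thmC}. Like \cite{HY}, we give no interpretation of the constant term.

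\section{Special cycles on products of CM pairs}

\subsection{CM pairs}\label{ss:pairs}

The actions of $\co_{K_1}$ and $\co_{K_2}$ on the two Lie algebras define a morphism $\X\to\Spec(\co_K)$. By the classical theory of complex multiplication it is \'etale, and Serre's tensor construction makes $\Gamma$ act simply transitively on the isomorphism classes in each geometric fiber. Every geometric point has $\bw_1\bw_2$ automorphisms. See \cite[\S\S2.4, 2.6]{HY} and \cite{Ho}. For $x\in\X(k)$ we write $\psi_x:\co_K\to k$ for the image of $x$.

For a prime $p$, put $k=\F_p^\alg$ and $W=W(k)$. Let $\Psi_p$ be the set of ring homomorphisms $\co_K\to k$, and let $\Psi=\bigsqcup_p\Psi_p$. Then
\[
\co_K\otimes W=\prod_{\psi\in\Psi_p}\co_\psi
\]
is a product of discrete valuation rings, with normalized valuations $\ord_\psi$. The Frobenius $\varphi$ of $W$ carries $\co_\psi$ to $\co_{\psi^p}$, and the orbits of $\psi\mapsto\psi^p$ correspond to the primes of $K$ above $p$. Complex conjugation carries $\co_\psi$ to $\co_{\bar\psi}$, and $\bar\psi\ne\psi$ because $K/F$ is unramified. Fix $\pi\in\co_F$ that is a uniformizer at every prime above $p$. It is a uniformizer of every $\co_\psi$.

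For $x=(E_1,E_2)\in\X(k)$ set
\[
H_\ell(x)=\Hom_{\Z_\ell}(T_\ell E_1,T_\ell E_2)\quad(\ell\ne p),\qquad
H_p(x)=\Hom_W(\mathbb D(E_1),\mathbb D(E_2)),
\]
where $\mathbb D$ is the covariant Dieudonn\'e module. For $x\in\X(\C)$ set
\[
H_\infty(x)=\Hom(H_1(E_1,\Z),H_1(E_2,\Z)).
\]
Let $t_1\otimes t_2\in\co_K$ act by $f\mapsto t_2\circ f\circ\bar t_1$. These modules are then invertible over $\co_K\otimes\Z_\ell$, $\co_K\otimes W$ and $\co_K$, respectively. The determinant, normalized by the Weil pairings, is a self-dual quadratic form on each. As in \cite[\S\S2.1, 2.3]{HY}, there is a unique Hermitian form with $\det(f)=\tr_{F/\Q}\langle f,f\rangle$, and self-duality means that its values generate the ideal $\D^{-1}$. For a homomorphism $j:E_1\to E_2$ we have $\langle j,j\rangle=\cmdeg(j)$.

The determinant on $H_\infty(x)\otimes\R$ is positive on $\C$-linear maps and negative on antilinear maps, and $K$ acts on the latter through $\psi_x$. Thus $H_\infty(x)$ is negative at the place of $F$ below $\psi_x$, and positive at the other.

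\subsection{Breuil--Kisin modules}\label{ss:BK}

Let $x\in\X(k)$. The completed strictly Henselian local ring of $\X$ at $x$ is $R=\co_{\psi_x}$. Put $\fS=W[[u]]$, extend $\varphi$ by $\varphi(u)=u^p$, and map $\fS$ onto $R$ by $u\mapsto\pi$. A \emph{window} consists of a finite free $\fS$-module $P$, a submodule $Q$ with $P/Q$ free over $R$, and a $\varphi$-linear map $\mathsf F_1:Q\to P$ whose linearization is bijective. Windows for $\fS/(u^a)\to R/(\pi^a)$ are defined in the same way.

We use the following theorem of Lau \cite[Corollary 5.4, Theorem 6.6]{Lau}, which holds for all $p$. There are equivalences, compatible with reduction, from $p$-divisible groups over $R$ and over each $R/(\pi^a)$ to the corresponding windows. Under them $P/Q$ is the Lie algebra. For $a=1$, the module $P$ is the Dieudonn\'e module and $p\mathsf F_1$ is its Frobenius.

Apply this to the two curves in the universal deformation of $x$, and set
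\[
\mathcal P(x)=\Hom_\fS(P_1,P_2),\qquad \mathcal Q(x)=\Hom_\fS(Q_1,Q_2).
\]
These lie in a common vector space over the fraction field of $\fS$. The maps $\mathsf F_1$ induce a $\varphi$-linear map $\Phi:\mathcal Q(x)\to\mathcal P(x)$ with bijective linearization. Modulo $u$ we recover the crystalline Frobenius $\Phi$ of $H_p(x)[1/p]$, and the lattices $H_p(x)$ and $\Phi^{-1}H_p(x)$. A morphism of windows modulo $u^a$ is a $\Phi$-fixed element lying in both $\mathcal P(x)/(u^a)$ and $\mathcal Q(x)/(u^a)$.

Let $\xi\in\co_K\otimes\fS$ have component $\pi-u$ at $\psi_x$, and component $1$ elsewhere. Its conjugate $\bar\xi$ has component $\pi-u$ at $\bar\psi_x$.

\begin{Lem}\label{lem:leg}
The $\co_K\otimes\fS$-module $\mathcal P(x)$ is free of rank one, and $\mathcal Q(x)=\xi\bar\xi^{-1}\mathcal P(x)$.
\end{Lem}

\begin{proof}
For $a\in\{1,2\}$, the ring $\co_{K_a}\otimes\fS$ is a product of regular local rings. Since $P_a$ is free over $\fS$, it is projective over this ring, and reduction modulo $u$ shows that its rank is one. The first claim follows.

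Let $\iota_a:\co_{K_a}\to R$ be the action on the Lie algebra. Then $Q_a=\eta_aP_a$, where $\eta_a$ generates the kernel of the map $\co_{K_a}\otimes\fS\to R$ induced by $\iota_a$. Hence $\mathcal Q(x)=\eta_2\bar\eta_1^{-1}\mathcal P(x)$. Each embedding $\iota:\co_K\to R$ defines a prime divisor $[\iota]$ of $\co_K\otimes\fS$. The quotient by $\eta_2$ is the reduced ring $\co_{K_1}\otimes R$, so $\eta_2$ has divisor $[\iota_1\otimes\iota_2]+[\bar\iota_1\otimes\iota_2]$. Likewise $\bar\eta_1$ has divisor $[\bar\iota_1\otimes\iota_2]+[\bar\iota_1\otimes\bar\iota_2]$. The difference is the divisor of $\xi\bar\xi^{-1}$.
\end{proof}

Now let $\bx=(x_1,\dots,x_r)\in\X(k)^r$, with $r$ of either parity, and write $\psi_i=\psi_{x_i}$. Put $\fS_r=W[[u_1,\dots,u_r]]$ and $\varphi(u_i)=u_i^p$. Extend the modules attached to $x_i$ along $u\mapsto u_i$, and let $\xi_i$ be the image of $\xi$. For $0\le i\le r$ form the tensor product over $\co_K\otimes\fS_r$
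\[
\mathcal F_i=\mathcal Q(x_1)\otimes\cdots\otimes\mathcal Q(x_i)\otimes\mathcal P(x_{i+1})\otimes\cdots\otimes\mathcal P(x_r).
\]
We obtain a shtuka with $r$ legs:
\begin{equation}\label{shtuka}
\mathcal F_i=\xi_i\bar\xi_i^{-1}\mathcal F_{i-1},\qquad \Phi:\varphi^*\mathcal F_r\xrightarrow{\ \sim\ }\mathcal F_0 .
\end{equation}

Suppose $B$ is a $p$-torsion free $\fS_r$-algebra, with a compatible endomorphism $\varphi$, in which the $u_i$ are nilpotent. The $\xi_i$ are invertible in $\co_K\otimes B[1/p]$, so all $\mathcal F_i\otimes B$ lie in $\mathcal F_0\otimes B[1/p]$. A \emph{section over $B$} is an element of $\bigcap_i(\mathcal F_i\otimes B)$ fixed by $\Phi$.

Take $B=W$, with $u_i=0$. Let $j$ be a $\Phi$-fixed generator of $\mathcal F_0\otimes W[1/p]$, and let $h_i(\psi)\in\Z$ be the order of its $\psi$-component relative to the lattice $\mathcal F_i\otimes W$. By (\ref{shtuka}),
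\begin{equation}\label{steps}
h_i=h_{i-1}-\mathbf 1_{\psi_i}+\mathbf 1_{\bar\psi_i},\qquad h_0(\psi^p)=h_r(\psi),
\end{equation}
where $\mathbf 1_\psi$ is the characteristic function of $\psi$. The element $j$ is a section if and only if all $h_i$ are nonnegative.

\subsection{Special classes}\label{ss:special}

Keep $\bx\in\X(k)^r$, and let $A_\bx$ be the product of its $2r$ elliptic curves. For each prime $\ell$, let $H_\ell(\bx)$ be the tensor product of the $H_\ell(x_i)$ over $\co_K\otimes\Z_\ell$, or over $\co_K\otimes W$ if $\ell=p$. Give it the product Hermitian form. Note that $H_p(\bx)=\mathcal F_0\otimes W$. By the K\"unneth formula, $H_\ell(\bx)\otimes\Q$ is a quotient of the $\ell$-adic or crystalline cohomology group $H^{2r}(A_\bx)(r)$.

\begin{Def}
Let $V(\bx)\subset\prod_\ell(H_\ell(\bx)\otimes\Q)$ be the $K$-vector space of images of algebraic cycles of codimension $r$ on $A_\bx$ with rational coefficients. Let $L(\bx)\subset V(\bx)$ consist of the classes whose $\ell$-component lies in $H_\ell(\bx)$ for all $\ell\ne p$, and whose $p$-component is a section over $W$.
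\end{Def}

For $r=1$ this is $\Hom(E_1,E_2)$. Call $\bx$ \emph{balanced} if every prime $\fq$ of $K$ occurs as often as $\bar\fq$ among the kernels of $\psi_1,\dots,\psi_r$.

\begin{Prop}\label{prop:special}
The Hermitian form on $V(\bx)$ takes values in $K$, and it is zero unless $\bx$ is balanced. If $\bx$ is balanced, then $L(\bx)$ is a totally positive definite invertible $\co_K$-module, and $L(\bx)\otimes\Z_\ell=H_\ell(\bx)$ for all $\ell\ne p$.
\end{Prop}

\begin{proof}
Consider the tensor product of the $H_\ell(x_i)\otimes\Q$ over the coefficient field. It is a K\"unneth summand of $H^{2r}(A_\bx)(r)$. It carries a Hermitian form for the algebra $K^{\otimes r}$, whose trace is the cup product up to sign. The projector onto this summand and the action of $K^{\otimes r}$ are algebraic. So for classes of cycles $Z,Z'$ in the summand and $t\in K^{\otimes r}$, the trace of $t\langle Z,Z'\rangle$ is an intersection number. It is rational and independent of $\ell$. Hence $\langle Z,Z'\rangle\in K^{\otimes r}$, and applying the multiplication map $K^{\otimes r}\to K$ proves the first claim.

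If $\langle j,j\rangle\neq0$, then every component of $j$ is a generator. Summing (\ref{steps}) over a Frobenius orbit shows that $\bx$ is balanced. Moreover each $j'\in V(\bx)$ equals $\langle j',j\rangle\langle j,j\rangle^{-1}j$, so $V(\bx)=Kj$. As $j$ is integral with unit norm at almost all $\ell$, the assertions about $L(\bx)$ will follow once we find a class of totally positive norm on every balanced $\bx$.

If $p$ is nonsplit in both $K_1$ and $K_2$, all the curves are supersingular, and we take the tensor product of an isogeny $E_1\to E_2$ for each $x_i$. Otherwise $\fq\ne\bar\fq$ for all $\fq\mid p$, and a balanced tuple can be divided into couples $x,x'$ with conjugate kernels. It suffices to treat one couple.

There are $K_a$-antilinear isogenies $\phi_a:E_a'\to E_a$. If $p$ splits in $K_a$, this follows from the transitivity of the class group on a fiber. If not, the curves are supersingular and it follows from the Skolem--Noether theorem. The map $\phi(f)=\phi_2\circ f\circ\phi_1^\vee$ from $H_\ell(x')$ to $H_\ell(x)$ is $K$-antilinear, multiplies norms by $n=\deg(\phi_1)\deg(\phi_2)$, and is induced by an algebraic correspondence. Let $e$ generate $H_\ell(x')$. Since $\sum b_ib_i^\vee=1$ for dual $\Q$-bases of $K$, the class of this correspondence in $H_\ell(x,x')\otimes\Q$ is $\pm\langle e,e\rangle^{-1}\phi(e)\otimes e$. Its norm is $n>0$.
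\end{proof}

Finally, let $\bx$ be a tuple of CM pairs, each over some $\F_p^\alg$ or over $\C$. For $p\le\infty$ let $\bx_p$ be the subtuple over the corresponding field, in its given order. Let $L(\bx_\infty)$ be the tensor product of the $H_\infty(x_i)$ for the complex $x_i$, and set
\[
L(\bx)=\bigotimes_{p\le\infty}L(\bx_p).
\]
The tensor products are over $\co_K$, with the product forms, and an empty tuple contributes $\co_K$.

\subsection{Deformation theory}

Fix $\bx\in\X(k)^r$, and a section $j$ over $W$ all of whose components are nonzero. Let $S=\bigcup_nS_n$. A \emph{test map} is a local homomorphism $y:S\to\co$ to a perfect valuation ring of rank one. For a nonzero nonunit $\varpi\in\co$, the ring
\[
B_\varpi=W(\co)/([\varpi])
\]
is $p$-torsion free and inherits the Frobenius. We make it an $\fS_r$-algebra by $u_i\mapsto[y(t_i)]$. If $\varpi'$ divides all $y(t_i)$, then the $u_i$ vanish in $B_{\varpi'}$, and $j$ defines a section over $B_{\varpi'}$.

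\begin{Def}\label{def:locus}
The section $j$ \emph{deforms} to $(y,\varpi)$ if some section over $B_\varpi$ reduces to $j$ over $B_{\varpi'}$, for some nonunit $\varpi'$ dividing $\varpi$ and all $y(t_i)$. An ideal $I\subset S_n$ \emph{cuts out the deformation locus} of $j$ if, for all $(y,\varpi)$,
\[
j\text{ deforms to }(y,\varpi)\iff y(I)\subset\varpi\co .
\]
If such an $I$ has finite colength, we put $m(\bx,j)=p^{-nr}e(I)$, where $e(I)$ is the Samuel multiplicity.
\end{Def}

The number $m(\bx,j)$ does not depend on $n$ or $I$. Indeed, $e(IS_{n+1})=p^re(I)$. Two ideals of $S_n$ that cut out the locus generate the same ideal in every discrete valuation ring dominating $S_n$, as one sees by passing to its perfection. They therefore have the same integral closure, and so the same multiplicity \cite[\S\S6.8, 11.2]{HuSw}.

\begin{Rem}
When $\co$ is complete, the rings $(\co_{\psi_i}\otimes_WW(\co))/(\pi-[y(t_i)])$ are $r$ untilts of $\co$, and the $i$-th carries a deformation of $x_i$. Thus a test map is a point of an $r$-fold product in the sense of \cite{SW}. In equal characteristic, $B_\varpi$ would be a ring of power series over $\co/(\varpi)$. Neither observation is used below.
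\end{Rem}

\begin{Thm}\label{thm:mult}
The deformation locus of $j$ is cut out by a regular sequence $g_1,\dots,g_r$ in some $S_n$, and
\[
m(\bx,j)=\prod_{i=1}^rh_{i-1}(\psi_i).
\]
\end{Thm}

\begin{proof}
Put $m_i=h_{i-1}(\psi_i)=h_i(\psi_i)+1\ge1$.

\emph{Step 1: coordinates.} Choose a basis $e_0$ of $\mathcal F_0$ and put $e_i=\xi_i\bar\xi_i^{-1}e_{i-1}$. The map $b\mapsto b/\varphi(b)$ is surjective on $(\co_K\otimes\fS_r)^\times$: use Lang's theorem for constants, and the product $\prod_{n\ge0}\varphi^n(b)$ for series with constant term $1$. We may therefore assume $\Phi(e_r)=e_0$. Write $j=c_ie_i$, with $c_i\in\co_K\otimes W$ of order $h_i(\psi)$ at $\psi$, and put $c=(c_1,\dots,c_r)$.

Let $A=\co_K\otimes W(S)$. The $\xi_i$ are polynomials, so we may regard them as elements of $A$ by $u_i\mapsto[t_i]$. If $\epsilon_i$ is the idempotent at $\psi_i$, then
\[
\xi_i=\pi_i-\epsilon_i[t_i],\qquad\text{where }\pi_i=\epsilon_i\pi+(1-\epsilon_i).
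\]
For $f=(f_1,\dots,f_r)\in A^r$, put $f_0=\varphi(f_r)$ and
\[
d(f)_i=\bar\xi_if_{i-1}-\xi_if_i\qquad(1\le i\le r).
\]
The map $d$ is additive. Given a test map, we use the same notation over $A_\co=\co_K\otimes W(\co)$.

Each component of an element of $A$ or $A_\co$ has a unique expansion $\sum_{n\ge0}\pi^n[a_n]$. Let $\val$ be the valuation of $\co$. Extend it to $A_\co$, and to tuples, by taking the infimum over all coefficients $a_n$; evaluate it on $A$ through $y$. Thus $\val(z)\ge\val(\varpi)$ exactly when $[\varpi]$ divides $z$. It follows that $\val$ is ultrametric and that
\[
\val(zz')\ge\val(z)+\val(z'),\qquad\val(\varphi z)=p\val(z),\qquad \val(\xi_iz)=\val(\pi_iz)=\val(z).
\]
In these terms, $j$ deforms to $(y,\varpi)$ if and only if some $f\in A_\co^r$ satisfies
\begin{equation}\label{criterion}
\val(f-c)>0\qquad\text{and}\qquad\val(d(f))\ge\val(\varpi).
\end{equation}

\emph{Step 2: division.} Every $z\in A$ is uniquely of the form $\epsilon_i[g]+\pi_i\delta$ with $g\in S$ and $\delta\in A$. The same holds over $\co$, and
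\begin{equation}\label{split}
\val(\epsilon_i[g]+\pi_i\delta)=\min\{\val(g),\val(\delta)\}.
\end{equation}
A \emph{round} modifies $f\in A^r$ as follows. For $i=1,\dots,r$ in turn, write the current value of $d(f)_i$ as $\epsilon_i[g_i]+\pi_i\delta_i$, and replace $f_i$ by $f_i+\delta_i$. At the end of the round,
\begin{equation}\label{round}
d(f)_i=\epsilon_i[g_i]+\epsilon_i[t_i]\delta_i+
\begin{cases}\bar\xi_1\varphi(\delta_r)&\text{if }i=1,\\0&\text{if }i>1.\end{cases}
\end{equation}
Start from $f^{(0)}=c$, and let $f^{(N)}$ and $g_i^{(N)}$ be the output of round $N$. They do not depend on any test map.

Given a test map, put
\[
\theta=\min_i\val(t_i)>0,\qquad \lambda_N=\val\big(d(f^{(N)})\big),\qquad\gamma_N=\min_i\val(g_i^{(N)}).
\]
Since $d(c)_i$ is divisible by $[t_i]$, we have $\lambda_0\ge\theta$. All $g_i$ and $\delta_i$ in round $N$ have valuation at least $\lambda_{N-1}$. Hence $\lambda_N\ge\lambda_{N-1}$, $\gamma_N\ge\theta$ and $\val(f^{(N)}-c)\ge\theta$. As $p\lambda_{N-1}\ge\lambda_{N-1}+\theta$, formula (\ref{round}) gives
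\begin{equation}\label{error}
\val\big(d(f^{(N)})_i-\epsilon_i[g_i^{(N)}]\big)\ge\lambda_{N-1}+\theta .
\end{equation}

\emph{Step 3: initial forms.} Let $\ord$ be the order of vanishing on $S$, with $\ord(t_i)=1$. It comes from a test map. Give $\sum\pi^n[a_n]$ the \emph{weight} $\min_n(n+\ord a_n)$. The difference $[a]+[b]-[a+b]$ is divisible by $\pi$, and its coefficients have order at least $\min\{\ord a,\ord b\}$. So the weight defines a ring filtration on each component of $A$, with graded ring
\[
k[t_1^{1/p^\infty},\dots,t_r^{1/p^\infty}][T],
\]
where $T$ is the class of $\pi$.

By (\ref{steps}) and induction, the component $f_{i,\psi}$ has weight at least $h_i(\psi)$ at every stage, and $\ord(g_i)\ge m_i$. Let $f^\circ_{i,\psi}$ and $g_i^\circ$ be their homogeneous parts in these degrees. The coefficients of $f_r-c_r$ have positive order, so $\varphi$ strictly raises the weight of each of its nonzero components. Therefore $f^\circ_{0,\psi}$ never changes. It is a nonzero constant times $T^{h_0(\psi)}$.

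Suppose that the forms $f^\circ_{i-1,\psi}$ have stopped changing. For $\psi\ne\psi_i$, each round sets $f_{i,\psi}^\circ$ equal to $(T-t_i)f^\circ_{i-1,\psi}$ if $\psi=\bar\psi_i$, and to $f^\circ_{i-1,\psi}$ otherwise. For $\psi=\psi_i$, write $f_{i-1,\psi}^\circ=(T-t_i)q+G_i$, where $G_i$ is the value of $f^\circ_{i-1,\psi}$ at $T=t_i$. A round changes the difference $b=f^\circ_{i,\psi}-q$ into $b'$, where
\[
Tb'=t_ib+G_i-g_i^\circ .
\]
As $G_i$ and $g_i^\circ$ do not involve $T$, the degree of $b$ in $T$ drops until $b=0$. From then on $g_i^\circ=G_i$.

By induction on $i$, all the forms eventually stop changing. The final $f^\circ_{i,\psi}$ lies in $k[t_1,\dots,t_i,T]$, and contains $T^{h_i(\psi)}$ with nonzero coefficient. So for all large $N$, the form $g_i^\circ$ lies in $k[t_1,\dots,t_i]$, has degree $m_i$, and contains $t_i^{m_i}$ with nonzero coefficient. These $r$ forms have no common zero but the origin, over any field containing $k$.

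Fix such an $N$ with $N\ge\max m_i$, put $g_i=g_i^{(N)}$, and choose $n$ with all $g_i\in S_n$. The initial forms are a regular sequence, of degrees $p^nm_i$ in the variables of $S_n$. Hence the $g_i$ are a regular sequence, and
\[
e\big((g_1,\dots,g_r)\big)=\length\big(S_n/(g_1,\dots,g_r)\big)=p^{nr}m_1\cdots m_r .
\]

\emph{Step 4: the $g_i$ cut out the locus.} Fix a test map. If $\theta=\infty$, then $j$ deforms for every $\varpi$, and all $y(g_i)$ vanish. Assume $\theta<\infty$. Divide the $y(t_i)$ by one of valuation $\theta$ and reduce to the residue field. Some $g_i^\circ$ is nonzero at the resulting point, so
\begin{equation}\label{bound}
\gamma_N\le\theta\max m_i\le N\theta .
\end{equation}

Call round $M$ \emph{terminal} if $\gamma_M<\lambda_{M-1}+\theta$. In this case $\lambda_M=\gamma_M$ by (\ref{error}). We claim that then
\begin{equation}\label{optimal}
\val(d(f))\le\gamma_M\qquad\text{for every }f\in A_\co^r\text{ with }\val(f-c)>0 .
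\end{equation}
Suppose not. Put $z=f^{(M)}-f$ and $\gamma=\gamma_M$. Then $\val(z)>0$, and by (\ref{error})
\[
\bar\xi_iz_{i-1}-\xi_iz_i\equiv\epsilon_i[g_i^{(M)}]
\]
modulo elements of valuation greater than $\gamma$. This gives $\val(z_i)\ge\min\{\val(z_{i-1}),\gamma\}$ for all $i$, and so $\val(z_r)\ge\min\{p\val(z_r),\gamma\}$. Hence $\val(z_r)\ge\gamma$. It follows that $\val(z_0)>\gamma$, and that $\val(z_i)\ge\gamma$ for all $i$. Now if $\val(z_{i-1})>\gamma$, the congruence shows that $\epsilon_i[g_i^{(M)}]+\pi_iz_i$ has valuation greater than $\gamma$. By (\ref{split}), so do $g_i^{(M)}$ and $z_i$. By induction this holds for every $i$, contrary to the definition of $\gamma$. This proves (\ref{optimal}).

If round $M$ is not terminal, then (\ref{error}) gives $\lambda_M\ge\lambda_{M-1}+\theta$. By (\ref{optimal}), this cannot happen after a terminal round. If round $N$ were not terminal, no earlier round would be, and we would have $\gamma_N\ge\lambda_{N-1}+\theta\ge(N+1)\theta$. This contradicts (\ref{bound}).

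Thus round $N$ is terminal, and $\gamma_N$ is the largest value of $\val(d(f))$ subject to $\val(f-c)>0$. By (\ref{criterion}), the section $j$ deforms to $(y,\varpi)$ if and only if $\varpi$ divides every $y(g_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{thm:mult} to the crystalline component of $j$. The lattices $\mathcal F_i\otimes W$ do not depend on $\pi$, so neither does $m(\bx,j)$.

Suppose $r=1$ and take $y$ to be the identity of $S$. For a positive integer $a$, the section $j$ deforms to $(y,t_1^a)$ if and only if $a\le m(\bx,j)$. After inverting $p$, there is a unique $\Phi$-fixed lift of $j$ to $\fS/(u^a)$, and its image is the unique such lift to $B_{t_1^a}$. This is because $\varphi$ is nilpotent on the ideals $(u)$ and $([\varpi'])$. The map $\fS/(u^a)\to B_{t_1^a}$ is injective modulo $p$, so one lift is a section if and only if the other is. By Lau's theorem and the Serre--Tate theorem, the first is a section exactly when the homomorphism $j$ lifts to $R/(\pi^a)$. The completed strictly Henselian local ring of $\X_{\cmdeg(j)}$ is therefore $R/(\pi^{m(\bx,j)})$.
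\end{proof}

Now let $\bx$ be a general tuple, and let $j\in L(\bx)$ have nonzero norm. After localizing at a prime $p$ we can write $j=j_p\otimes e$, where $e$ generates $\bigotimes_{p'\ne p}L(\bx_{p'})$. The element $j_p\in L(\bx_p)\otimes\Z_{(p)}$ is determined up to a unit, and we set
\[
m(\bx,j)=\prod_{p<\infty}m(\bx_p,j_p),
\]
with the factor $1$ when $\bx_p$ is empty.

\subsection{Group actions}

Fix $\alpha\in F^\times$ and a sequence $\psi_1,\dots,\psi_r$, each term of which is an element of $\Psi$ or a complex embedding of $K$. A \emph{path} for this sequence is a sequence of functions $h_0,\dots,h_r:\Psi\to\Z_{\ge0}$ that satisfies (\ref{steps}) on every $\Psi_p$, together with
\begin{equation}\label{normcond}
h_i(\psi)+h_i(\bar\psi)=\ord_\psi(\alpha\D).
\end{equation}
If $\psi_i$ is a complex embedding, we read the first equation in (\ref{steps}) as $h_i=h_{i-1}$.

Suppose $r$ is odd, $\psi_{x_i}=\psi_i$, and $j\in L(\bx)$ has $\cmdeg(j)=\alpha$. For $\psi\in\Psi_p$, let $h_i(\psi)$ be the order at $\psi$ of $j_p$ relative to the lattice $\mathcal F_{i'}\otimes W$ of $\bx_p$. Here $i'$ is the number of $x_1,\dots,x_i$ in characteristic $p$, and the lattice is $\co_K\otimes W$ if $\bx_p$ is empty. Each $x_i$ contributes a factor $\D^{-1}$ to the norm of a local generator, and $D^{(r-1)/2}\D^{-r}=\D^{-1}$. So (\ref{normcond}) holds, and we have attached a path to $(\bx,j)$. By Theorem \ref{thm:mult},
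\begin{equation}\label{pathmult}
m(\bx,j)=\prod_{i:\ \psi_i\in\Psi}h_{i-1}(\psi_i).
\end{equation}
If $n_l$ of the $\psi_i$ lie over $\sigma_l$, then Section \ref{ss:pairs} and Proposition \ref{prop:special} also give
\begin{equation}\label{signs}
(-1)^{n_l}\sigma_l(\alpha)>0\qquad(l=1,2).
\end{equation}

\begin{Prop}\label{prop:count}
Suppose $r$ is odd and (\ref{signs}) holds. Every path for $\psi_1,\dots,\psi_r$ is attached to exactly $|\Gamma|^{r-1}\bw_1\bw_2/2$ pairs $(\bx,j)$ with $\psi_{x_i}=\psi_i$ and $\cmdeg(j)=\alpha$.
\end{Prop}

\begin{proof}
Let $C$ be the group of fractional ideals $\mathfrak z$ of $K$ with $\mathfrak z\bar{\mathfrak z}=\co_K$, modulo those generated by elements of relative norm one. Since $K/F$ is unramified at finite primes, the Hasse norm theorem shows that $C$ acts simply transitively on the isometry classes of invertible Hermitian $\co_K$-modules with a given norm ideal and given signs.

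By \cite[\S2.4]{HY}, the field $K$ has $\bw_1\bw_2/2$ roots of unity, every element of $\Gamma$ is represented by ideals $(\fa_1,\fa_2)$ of equal norm, and $(\fa_1,\fa_2)\mapsto\bar\fa_1^{-1}\fa_2\co_K$ is an isomorphism $\Gamma\cong C$. The last statement is given there adelically, with a compact open subgroup $V$. That subgroup consists of all norm one elements of $\widehat\co_K^\times$: each has the form $b/\bar b$ with $b$ a unit, and is then the image of $(\norm_{K/K_1}b,\norm_{K/K_2}b)$.

Fix a path $h$, and any $\bx$ with $\psi_{x_i}=\psi_i$. Summing (\ref{steps}) over Frobenius orbits shows that every $\bx_p$ is balanced, so $L(\bx)$ is invertible. Any two finitely supported solutions of (\ref{steps}) differ by the order function of a fractional ideal of $K$. Hence the classes whose orders are everywhere at least $h_i(\psi)$ form an invertible submodule $L_h(\bx)\subset L(\bx)$. By (\ref{normcond}) and (\ref{signs}), the form $\cmdeg$ on it has the same norm ideal and signs as $(\co_K,\alpha z\bar z)$. The classes $j$ to be counted correspond to the isometries
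\[
(\co_K,\alpha z\bar z)\cong(L_h(\bx),\cmdeg).
\]

Twist $x_1$ by a pair $(\fa_1,\fa_2)$ of equal norm. The natural quasi-isogenies preserve the Hermitian forms and multiply every lattice in the construction by $\bar\fa_1^{-1}\fa_2$. So for each of the $|\Gamma|^{r-1}$ choices of $x_2,\dots,x_r$, exactly one choice of $x_1$ admits an isometry, and it admits $\bw_1\bw_2/2$ of them.
\end{proof}

\subsection{Final formula}

For $n\ge0$ let $\Sigma_n(\alpha)$ be the sum, over all $(\psi_1,\dots,\psi_n)\in\Psi^n$ and all paths for this sequence, of
\[
\prod_{i=1}^nh_{i-1}(\psi_i)\log(p_i),
\]
where $\psi_i\in\Psi_{p_i}$. The sum is finite, since $1\le h_{i-1}(\psi_i)\le\ord_{\psi_i}(\alpha\D)$.

\begin{Prop}\label{prop:trace}
For all $\alpha\in F^\times$ and $n\ge0$,
\[
\Sigma_n(\alpha)=\sum_{\fa\fb=\alpha\D}\chi(\fa)\big(\log\norm(\fb/\fa)\big)^n .
\]
\end{Prop}

\begin{proof}
Both sides vanish unless $\alpha\in\D^{-1}$. Take a variable $X_\psi$ for each $\psi\in\Psi$. Let $U$ be the finite dimensional real vector space spanned by the monomials $\prod X_\psi^{h(\psi)}$ whose exponents satisfy (\ref{normcond}). Two operators act on $U$: the substitution $\mathrm{Fr}:X_\psi\mapsto X_{\psi^p}$ for $\psi\in\Psi_p$, and the derivation
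\[
\Delta=\sum_p\log(p)\sum_{\psi\in\Psi_p}X_{\bar\psi}\frac{\partial}{\partial X_\psi}.
\]
Computing in the monomial basis and comparing with (\ref{steps}), we find $\Sigma_n(\alpha)=\tr(\mathrm{Fr}\circ\Delta^n\mid U)$.

Choose one $\psi$ from each conjugate pair. A second basis of $U$ consists of the products
\[
\prod_\psi(X_\psi-X_{\bar\psi})^{a(\psi)}(X_\psi+X_{\bar\psi})^{b(\psi)},\qquad a(\psi)+b(\psi)=\ord_\psi(\alpha\D).
\]
Each is an eigenvector of $\Delta$, with eigenvalue $\sum(b(\psi)-a(\psi))\log(p)$, and $\mathrm{Fr}$ permutes them up to sign. Let $\fp$ be a prime of $F$ of residue degree $f$. The pairs above $\fp$ are represented by $\psi,\psi^p,\dots,\psi^{p^{f-1}}$, and $\psi^{p^f}$ is $\psi$ or $\bar\psi$ according as $\chi(\fp)$ is $1$ or $-1$. So the basis vectors fixed up to sign are those for which $a$ and $b$ are the order functions of ideals with $\fa\fb=\alpha\D$. On such a vector $\mathrm{Fr}$ acts by $\chi(\fa)$, and $\Delta$ by $\log\norm(\fb/\fa)$.
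\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By (\ref{pathmult}) and Proposition \ref{prop:count}, the set $\X_\alpha^r$ is finite and $\deg(\X^r_\alpha)=\frac12\mu^{r-1}\Sigma_r(\alpha)$. Now apply Proposition \ref{prop:trace}.
\end{proof}

\section{Eisenstein series}

\subsection{Explicit calculations}

For $y>0$ and $\mathrm{Re}(z)>0$ define
\begin{align*}
\omega_+(y,z)&=\frac{y^z}{\Gamma(z)}\int_0^\infty e^{-yt}\,\big(t(1+t)\big)^z\,\frac{dt}t,\\
\omega_-(y,z)&=\frac{y^z}{\Gamma(z)}\int_0^\infty e^{-y(1+t)}\big(t(1+t)\big)^z\,\frac{dt}{1+t}.
\end{align*}

\begin{Prop}\label{prop:fourier}
Formula (\ref{fourier}) holds with
\[
\omega_\alpha(v,s)=\prod_{l=1}^2\omega_{\mathrm{sgn}\,\sigma_l(\alpha)}\big(4\pi|\sigma_l(\alpha)|v_l,\ s/2\big).
\]
The functions $\omega_\pm$ continue holomorphically to a neighborhood of $z=0$, where
\[
\omega_+(y,z)=\sum_{n\text{ even}}\beta_n(y)z^n,\qquad \omega_-(y,z)=\sum_{n\text{ odd}}\beta_n(y)z^n .
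\]
\end{Prop}

\begin{proof}
The first claim is Hecke's calculation; compare \cite[\S7]{GZ}. Apply Poisson summation to $n\in\mathfrak c$. The terms that contribute to $E^*_\alpha$ are those for which $\fa=m\mathfrak c^{-1}$ divides $\alpha\D$, and $\chi(\fa)=\chi(\mathfrak c)\,\mathrm{sgn}\norm(m)$. Writing $\alpha_l=\sigma_l(\alpha)$, we obtain
\[
E^*_\alpha(\tau,s)=\frac{a_\alpha(s)}4\prod_{l=1}^2 i\,\Gamma_\R(s+2)\Big(\frac{v_l}{|\alpha_l|}\Big)^{s/2}e^{2\pi i\alpha_l\mathrm{Re}(\tau_l)}\int_\R\frac{e^{-2\pi i\alpha_lx}\,dx}{(x+iv_l)|x+iv_l|^s}.
\]
Express $(x+iv_l)^{-1-s/2}$ and $(x-iv_l)^{-s/2}$ by Euler's integral. The last integral then becomes
\[
\frac{-i\,(2\pi)^{1+s}}{\Gamma(1+s/2)\Gamma(s/2)}\int_{t>\max\{0,-\alpha_l\}}e^{-2\pi v_l(2t+\alpha_l)}(t+\alpha_l)^{s/2}\,t^{s/2-1}\,dt ,
\]
and a linear change of variable proves the claim.

Substituting $t/y$ for $t$ gives
\[
\omega_+(y,z)=1+\frac1{\Gamma(z)}\int_0^\infty e^{-t}t^{z-1}\big((1+t/y)^z-1\big)\,dt .
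\]
This integral, and the one defining $\omega_-$, converge for $\mathrm{Re}(z)>-1$. They show that $\omega_+=1+O(y^{-1})$ and $\omega_-=O(y^{-1}e^{-y})$ as $y\to\infty$, uniformly near $z=0$. Integration by parts in the definitions gives
\[
y\,\frac{\partial\omega_+}{\partial y}=-ze^{y}\omega_-,\qquad y\,\frac{\partial\omega_-}{\partial y}=-ze^{-y}\omega_+ .
\]
Integrate from $y$ to $\infty$ and compare coefficients of $z^n$. The result is the recursion (\ref{beta}).
\end{proof}

Exchanging $\fa$ and $\fb$ gives $a_\alpha(-s)=\chi(\alpha\D)a_\alpha(s)$, and $\chi(\alpha\D)=-\mathrm{sgn}\norm(\alpha)$. Together with Proposition \ref{prop:fourier}, this confirms that $E^*_\alpha$ is odd in $s$.

\subsection{Proof of Theorem \ref{thmC}}

By Proposition \ref{prop:trace},
\[
a_\alpha(s)=4\sum_{n\ge0}\frac{\Sigma_n(\alpha)}{n!}\Big(\frac s2\Big)^n .
\]
Since $\deg(\X^r_\alpha)=\frac12\mu^{r-1}\Sigma_r(\alpha)$ for totally positive $\alpha$, the first claim follows.

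For the second, put $y_l=4\pi|\sigma_l(\alpha)|v_l$. Consider the sequences $\psi_1,\dots,\psi_r$ with $n_0$ terms in $\Psi$ and $n_l$ terms over $\sigma_l$. Only those satisfying (\ref{signs}) contribute. There are $r!/(n_0!\,n_1!\,n_2!)$ ways to place the three kinds of terms. There are two choices for each complex embedding, and this cancels its weight $1/2$. Proposition \ref{prop:count} and (\ref{pathmult}) therefore give
\[
\widehat{\deg}(\X_\alpha^r,v)=\frac{\mu^{r-1}}2\,r!\sum\frac{\Sigma_{n_0}(\alpha)}{n_0!}\,\beta_{n_1}(y_1)\beta_{n_2}(y_2),
\]
where the sum is over $n_0+n_1+n_2=r$ subject to (\ref{signs}). By Proposition \ref{prop:fourier}, the same sum is the coefficient of $(s/2)^r$ in $E^*_\alpha(\tau,s)/(4q^\alpha)$. This completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{corD}]
The function $a_\alpha(2z)/4$ is the product, over primes $\fp$ with $N=\ord_\fp(\alpha\D)>0$, of
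\[
\sum_{a=0}^N\chi(\fp)^a\norm(\fp)^{(N-2a)z}.
\]
If $\fp\notin\Diff(\alpha)$, the value of this factor at $z=0$ is $\rho(\fp^N)>0$. If $\fp\in\Diff(\alpha)$, the factor vanishes at $z=0$, with derivative $(N+1)\log\norm(\fp)$. This gives the order of vanishing and, by Theorem \ref{thmB}, the stated formula.

Every term of (\ref{degree}) is positive. So $\X_\alpha^r$ is empty for $r<|\Diff(\alpha)|$, and nonempty for $r=|\Diff(\alpha)|$, which is odd. A path for $\psi_1,\psi_2,\dots,\psi_r$ gives a path for $\psi_1,\bar\psi_1,\psi_1,\psi_2,\dots,\psi_r$ by retracing the first step. Proposition \ref{prop:count} then shows that $\X_\alpha^r$ is nonempty for all larger odd $r$.
\end{proof}

\end{document}
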